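\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The integral Hodge conjecture and products of elliptic curves}
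\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the integral Hodge conjecture for cycles of dimension or codimension at most $3$
on an arbitrary product of complex elliptic curves, and hence in every degree for products
of at most seven curves.
In these cases the integral Hodge classes are generated by abelian subvarieties,
although they need not be generated by intersections of divisors.
We do not settle the remaining degrees on larger products.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about representing integral Hodge classes on a product of elliptic curves
by abelian subvarieties.

\subsection{The integral Hodge conjecture for abelian varieties}

Let $X$ be a smooth projective complex variety.
The \emph{integral Hodge conjecture} holds for $X$ in codimension $k$ if every Hodge class in
$\rH^{2k}(X, \bZ)$ is the class of an algebraic cycle with integer coefficients.

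For abelian varieties, the conjecture holds in dimension at most $3$ by a theorem of
Grabowski~\cite{grabowski}; see also~\cite{totaro}.
Beckmann and de Gaay Fortman~\cite{BGF} proved it for one-cycles on any product of Jacobians.
On the other hand, Engel, de Gaay Fortman, and Schreieder~\cite{EGFS} showed that it fails
for a very general principally polarized abelian variety of dimension at least~$4$.
The rational Hodge classes on such a variety are polynomials in the theta divisor,
so a complete description of the rational Hodge ring does not decide the integral problem.

The simplest abelian varieties of arbitrary dimension are the products of elliptic curves.
Their rational Hodge rings are also generated by divisors, as follows from the computation of their
Hodge groups by Imai~\cite{imai}.

\begin{question}
\label{question-main}
Does the integral Hodge conjecture hold for every product of complex elliptic curves?
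\end{question}

If the factors are pairwise non-isogenous, a positive answer is immediate from Imai's theorem
and the K\"{u}nneth formula.
For arbitrary factors, the results above and the Lefschetz $(1,1)$-theorem cover curves and
divisors.
The difficulty in the intermediate degrees comes from factors which are isogenous but not isomorphic.
Isogenies produce congruences between products of divisors, and dividing by the modulus
gives integral Hodge classes with no evident algebraic representative.

\subsection{Cycles of small dimension or codimension}

Our main result answers Question~\ref{question-main} for cycles of dimension or codimension at
most $3$, with no condition on the factors.

\begin{theorem}
\label{theorem-main}
Let $X = E_1 \times \cdots \times E_g$ be a product of complex elliptic curves, and let $0 \leq k \leq g$.
Assume one of the following:
\begin{enumerate}
\item \label{main-degree}
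$k \leq 3$ or $k \geq g-3$.
\item \label{main-isogeny}
Every isogeny class of curves without complex multiplication contains $E_i$ for at most seven indices $i$.
\end{enumerate}
Then $\rH^{k,k}(X, \bZ)$ is generated by the classes of abelian subvarieties of codimension $k$.
In particular, the integral Hodge conjecture holds for $X$ in codimension $k$.
\end{theorem}

\begin{corollary}
\label{corollary-seven}
The integral Hodge conjecture holds in all degrees for every product of at most seven complex elliptic curves.
\end{corollary}

\begin{remark}
Theorem~\ref{theorem-main} falls short of a complete answer to Question~\ref{question-main}.
The first case it leaves out is the middle cohomology of a product of eight isogenous curves
without complex multiplication; Remark~\ref{remark-eight} explains why the proof stops there.
\end{remark}

The theorem cannot be proved by multiplying classes of lower degree.
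New generators are required in codimension $2$, and again in codimension $3$.

\begin{proposition}
\label{proposition-indecomposable}
Let $E$ be a complex elliptic curve without complex multiplication, and let $k \in \{2, 3\}$.
There is a product $X$ of $2k$ elliptic curves isogenous to $E$ such that
$\rH^{k,k}(X, \bZ)$ is not generated by cup products of integral Hodge classes of lower degree.
\end{proposition}

Here is an outline of the proof of Theorem~\ref{theorem-main}.
The essential case is that of a Hodge class in $\rH^1(E_1, \bZ) \otimes \cdots \otimes \rH^1(E_n, \bZ)$,
where the $E_i$ are isogenous and have no complex multiplication.
The groups $\rH_1(E_i, \bZ)$ are then lattices $L_i$ in a single rational plane $V$,
and such a class is an $\SL(V)$-invariant multilinear form on $V^n$ with integer values on
$L_1 \times \cdots \times L_n$.
We first show that if such a form is a determinant of a certain shape over $\bQ$,
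then it is an integral combination of abelian subvarieties, however large the denominators in the
determinant may be (Proposition~\ref{proposition-determinantal}).
For $n \leq 4$ every invariant form has this shape.
For $n = 6$, Gale duality supplies determinants for the forms which vanish on a
line, meaning a locus where five arguments are fixed and one is free.
Finally, a polynomial identity valid over every field, including $\bF_2$,
shows that forms vanishing on lines span the lattice of Hodge classes modulo each prime.
No analysis of the relative position of the $L_i$ is needed.

\subsection{Organization of the paper}
In \S\ref{section-preliminaries} we reduce Theorem~\ref{theorem-main} to a statement about multilinear forms
attached to one isogeny class.
In \S\ref{section-determinantal} we construct cycles representing determinantal forms.
Curves without complex multiplication are treated in \S\ref{section-non-CM}, and curves with complex
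multiplication in \S\ref{section-CM}, where we finish the proof of Theorem~\ref{theorem-main}.
In \S\ref{section-examples} we prove Proposition~\ref{proposition-indecomposable}.

\subsection{Conventions}
All varieties are defined over $\bC$, and cohomology means singular cohomology.
The group of Hodge classes in $\rH^{2k}(X, \bZ)$ is denoted $\rH^{k,k}(X, \bZ)$.
For an abelian variety $X$, we identify $\rH^m(X, \bZ)$ with the group of alternating $m$-linear forms
on $\rH_1(X, \bZ)$, and write $[0]$ for the class of the origin.
A lattice in a finite-dimensional $\bQ$-vector space is a finitely generated subgroup which spans it.
A subgroup $M \subset N$ is saturated if $N/M$ is torsion-free.

\section{Preliminaries}
\label{section-preliminaries}

In this section we record the formal properties of classes of abelian subvarieties,
and isolate the part of the cohomology where the problem lies.

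\subsection{Classes of abelian subvarieties}

For an abelian variety $X$, let
\begin{equation*}
\Ab^k(X) \subset \rH^{k,k}(X, \bZ)
\end{equation*}
be the subgroup generated by the classes of abelian subvarieties of codimension $k$,
and let $\Ab(X) = \bigoplus_k \Ab^k(X)$.

\begin{lemma}
\label{lemma-Ab}
Let $X$ be an abelian variety.
\begin{enumerate}
\item \label{Ab-generators}
$\Ab^k(X)$ is generated by the classes $\varphi^*[0]$, where $\varphi \colon X \to Q$ runs through
the homomorphisms to abelian varieties of dimension $k$.
\item \label{Ab-operations}
The groups $\Ab(-)$ are preserved by cup product, and by pullback and pushforward along homomorphisms.
\item \label{Ab-Kunneth}
If $X$ is a product of elliptic curves, then every K\"{u}nneth component of a class in $\Ab(X)$ lies in $\Ab(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi$ is not surjective, then $\varphi^*[0] = 0$.
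If it is surjective, then $\varphi^*[0]$ is the class of $\ker(\varphi)$, a finite union of translates of
an abelian subvariety of codimension $k$.
Conversely, an abelian subvariety $B$ is the kernel of $X \to X/B$.
This proves~\eqref{Ab-generators}.

Stability under pullback follows, as does stability under cup product, since
$\varphi^*[0] \cup \psi^*[0] = (\varphi, \psi)^*[0]$.
The pushforward of $[B]$ along a homomorphism is either zero or a multiple of the class of the image of $B$.
This proves~\eqref{Ab-operations}.

For~\eqref{Ab-Kunneth}, write $X = E \times X'$ with $E$ one of the factors.
Let $p \colon X \to X'$ be the projection and $s \colon X' \to X$ its zero section.
The components of a class $\gamma$ in $\rH^0(E) \otimes \rH^*(X')$ and $\rH^2(E) \otimes \rH^*(X')$ are
$p^*s^*\gamma$ and $s_*p_*\gamma$.
If $\gamma \in \Ab(X)$, then both lie in $\Ab(X)$ by~\eqref{Ab-operations}, and hence so does the third component.
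Now apply this to each factor in turn.
\end{proof}

\subsection{Multilinear Hodge classes}

Let $X = E_1 \times \cdots \times E_g$ be a product of elliptic curves, and put $L_i = \rH_1(E_i, \bZ)$.
For $I \subset \{1, \dots, g\}$, let
\begin{equation*}
M(I) \subset \bigotimes_{i \in I} \rH^1(E_i, \bZ) \subset \rH^{|I|}(X, \bZ)
\end{equation*}
be the subgroup of Hodge classes, understood to be zero if $|I|$ is odd.
We regard its elements as multilinear forms on $\prod_{i \in I} L_i$.
For disjoint $I$ and $I'$, the cup product $M(I) \times M(I') \to M(I \cup I')$ is the product of forms, up to sign.

The subgroup $M(I)$ is saturated.
Thus for every prime $\ell$, the group $M(I)/\ell$ is a subspace of the space of
$\bF_\ell$-valued multilinear forms on $\prod_{i \in I} L_i/\ell$.

Let $\eta_j \in \Ab^1(X)$ be the pullback of the class of the origin of $E_j$.
The K\"{u}nneth decomposition is a decomposition of integral Hodge structures, so
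\begin{equation}
\label{equation-Kunneth}
\rH^{k,k}(X, \bZ) = \bigoplus_{I, J} \; M(I) \cup \prod_{j \in J} \eta_j ,
\end{equation}
where $I$ and $J$ run through the disjoint subsets of $\{1, \dots, g\}$ with $|I| + 2|J| = 2k$.

\subsection{Hodge groups}

Rational Hodge classes on an abelian variety are the invariants of its Hodge group.
The Hodge group of an elliptic curve $E$ is $\SL(\rH_1(E, \bQ))$ if $E$ has no complex multiplication,
and is the norm one torus of $K$ if $E$ has complex multiplication by the imaginary quadratic field $K$.
We use the following result; see also \cite[\S3]{moonen-zarhin}.

\begin{theorem}[\cite{imai}]
\label{theorem-imai}
The Hodge group of a product of pairwise non-isogenous elliptic curves is the product of the Hodge groups of the factors.
\end{theorem}

\begin{lemma}
\label{lemma-isogeny-classes}
Let $I = I_1 \sqcup \cdots \sqcup I_r$ be the partition of $I$ according to the isogeny class of $E_i$.
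Then cup product gives an isomorphism $M(I_1) \otimes \cdots \otimes M(I_r) \cong M(I)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{theorem-imai}, the two sides agree after tensoring with $\bQ$.
Each $M(I_a)$ is a direct summand of the group $\bigotimes_{i \in I_a} \rH^1(E_i, \bZ)$,
so both sides are saturated in $\bigotimes_{i \in I} \rH^1(E_i, \bZ)$.
Hence they are equal.
\end{proof}

\section{Determinantal classes}
\label{section-determinantal}

In this section $n = 2k$ is a positive even integer, and $X = E_1 \times \cdots \times E_n$
is a product of curves isogenous to one elliptic curve $E$.
We put $M = M(\{1, \dots, n\})$ and $V = \rH_1(E, \bQ)$.
Choosing isogenies, we identify each $\rH_1(E_i, \bQ)$ with $V$ as a Hodge structure.
Then the $L_i$ are lattices in $V$, and $M \otimes \bQ$ is a space of multilinear forms on $V^n$.

\subsection{Determinantal forms}

Fix a nonzero alternating $n$-linear form $\det$ on the $n$-dimensional space $V \otimes \bQ^k$.
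For $a = (a_1, \dots, a_n) \in (\bQ^k)^n$, define
\begin{equation*}
f_a(v_1, \dots, v_n) = \det(v_1 \otimes a_1, \dots, v_n \otimes a_n), \qquad v_i \in V.
\end{equation*}
This form is $\SL(V)$-invariant, so it lies in $M \otimes \bQ$.
It depends linearly on each $a_i$.

\begin{definition}
An element of $M \otimes \bQ$ is \emph{determinantal} if it equals $f_a$ for some $a \in (\bQ^k)^n$.
\end{definition}

This notion is preserved by rational scalars and by relabeling the factors.
The forms $f_a$ are familiar in invariant theory; they are instances of the determinantal
semi-invariants of Schofield~\cite{schofield}.

\begin{lemma}
\label{lemma-injective}
Let $a_2, \dots, a_n \in \bQ^k$ be vectors, any $k$ of which form a basis.
Then the linear map $\bQ^k \to M \otimes \bQ$ given by $a_1 \mapsto f_a$ is injective.
\end{lemma}

\begin{proof}
If $a_1 \neq 0$, extend it to a basis using $k-1$ of the vectors $a_2, \dots, a_n$.
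The $k$ unused vectors form a second basis.
Let $u, u'$ be a basis of $V$, and take $v_i = u$ for the indices in the first basis and $v_i = u'$
for those in the second.
Then the $v_i \otimes a_i$ form a basis of $V \otimes \bQ^k$, so $f_a \neq 0$.
\end{proof}

\subsection{Integral algebraicity}

A nonzero multiple of $f_a$ is a K\"{u}nneth component of the pullback of $[0]$ along a homomorphism $X \to E^k$.
To remove the multiple, we replace $E^k$ by an isogenous abelian variety and rescale the $a_i$.
The rescaling step is the standard one for weighted matroid problems and valuations of
determinants, cf.~\cite{murota}.
It rests on the following theorem of Rado.

\begin{theorem}[\cite{rado}]
\label{theorem-rado}
Let $P_1, \dots, P_n$ be subspaces of a finite-dimensional vector space over any field.
There are linearly independent vectors $p_1 \in P_1, \dots, p_n \in P_n$ if and only if
$\dim \sum_{i \in S} P_i \geq |S|$ for every $S \subset \{1, \dots, n\}$.
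\end{theorem}

\begin{proposition}
\label{proposition-determinantal}
Every determinantal element of $M$ lies in $\Ab^k(X)$.
\end{proposition}

\begin{proof}
Let $f_a \neq 0$, and let $f$ be the generator of $M \cap \bQ f_a$ which is a positive multiple of $f_a$.
We must show that $f \in \Ab^k(X)$.

For an $n$-tuple $t = (t_1, \dots, t_n)$ of positive rational numbers, put
\begin{equation*}
\Lambda_t = \sum_{i=1}^n t_i L_i \otimes a_i \subset V \otimes \bQ^k .
\end{equation*}
Since $f_a \neq 0$, this is a lattice.
Let $\vol(\Lambda_t)$ be the absolute value of $\det$ on a basis of $\Lambda_t$.
The complex structure on $V \otimes \bR$ makes
$Q_t = (V \otimes \bR^k)/\Lambda_t$ an abelian variety isogenous to $E^k$,
and the map $(v_i) \mapsto \sum_i t_i v_i \otimes a_i$ induces a homomorphism $\varphi_t \colon X \to Q_t$.
The class of the origin of $Q_t$ is the alternating form $\pm \det/\vol(\Lambda_t)$.
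Therefore the component of $\varphi_t^*[0]$ in $\bigotimes_i \rH^1(E_i, \bZ)$ is, up to sign,
\begin{equation*}
F_t = \frac{t_1 \cdots t_n}{\vol(\Lambda_t)} \, f_a .
\end{equation*}
By Lemma~\ref{lemma-Ab} we have $F_t \in M \cap \Ab^k(X)$.
In particular $F_t = m_t f$ for a positive integer $m_t$.
Choose $t$ so that $m_t$ is minimal.
We claim that $m_t = 1$.

Suppose that a prime $\ell$ divides $m_t$.
Let $P_i$ be the image of $t_i L_i \otimes a_i$ in the $n$-dimensional $\bF_\ell$-vector space $\Lambda_t/\ell$.
For $v_i \in L_i$, the integer $F_t(v_1, \dots, v_n)$ is, up to sign, the determinant of the vectors
$t_i v_i \otimes a_i$ in a basis of $\Lambda_t$.
It is always divisible by $\ell$, so there are no linearly independent vectors $p_i \in P_i$.
By Theorem~\ref{theorem-rado}, there is a subset $S$ with
\begin{equation*}
s = \dim \sum_{i \in S} P_i < |S| .
\end{equation*}
Let $t_i' = t_i/\ell$ for $i \in S$, and $t_i' = t_i$ otherwise.
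Then
\begin{equation*}
\Lambda_{t'} = \Lambda_t + \ell^{-1} \sum_{i \in S} t_i L_i \otimes a_i ,
\end{equation*}
and multiplication by $\ell$ identifies $\Lambda_{t'}/\Lambda_t$ with $\sum_{i \in S} P_i$.
Hence $\vol(\Lambda_{t'}) = \ell^{-s} \vol(\Lambda_t)$, and
\begin{equation*}
m_{t'} = \ell^{\,s - |S|} \, m_t < m_t .
\end{equation*}
This contradicts the choice of $t$.
Thus $f = F_t \in \Ab^k(X)$.
\end{proof}

\section{Curves without complex multiplication}
\label{section-non-CM}

We keep the notation of \S\ref{section-determinantal}, and assume that $E$ has no complex multiplication.
Then $M \otimes \bQ$ is the space of all $\SL(V)$-invariant multilinear forms on $V^n$.
Its dimension is the Catalan number $\frac{1}{k+1}\binom{2k}{k}$, which equals $1$, $2$, and $5$ for $n = 2$, $4$, and $6$.
Our aim is to show that in these cases $M$ is generated by determinantal elements.

\subsection{Forms vanishing on a line}

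The next lemma uses the Gale transform, for which see \cite[Chapter~III]{dolgachev-ortland}.

\begin{lemma}
\label{lemma-Gale}
Let $n = 6$, and let $c_2, \dots, c_6 \in V$ be pairwise linearly independent.
Assume that the map
\begin{equation*}
M \otimes \bQ \to V^{\vee}, \qquad f \mapsto f(-, c_2, \dots, c_6),
\end{equation*}
is surjective.
Then every element of its kernel is determinantal.
\end{lemma}

\begin{proof}
The map $V^\vee \to \bQ^5$ given by $\xi \mapsto (\xi(c_2), \dots, \xi(c_6))$ is injective.
Identify its cokernel with $\bQ^3$, and let $a_2, \dots, a_6 \in \bQ^3$ be the images of the standard basis vectors.
The linear relations among these vectors are exactly the relations $\sum_j \xi(c_j) a_j = 0$ for $\xi \in V^\vee$.
A nonzero $\xi$ vanishes on at most one $c_j$, so every nontrivial relation involves at least four of the $a_j$.
Thus any three of them form a basis.

The same relations say that $\sum_{j=2}^6 c_j \otimes a_j = 0$ in $V \otimes \bQ^3$.
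Hence $f_a(-, c_2, \dots, c_6) = 0$ for every choice of $a_1 \in \bQ^3$.
By Lemma~\ref{lemma-injective}, these forms $f_a$ fill out a $3$-dimensional subspace of the kernel.
But the kernel has dimension $5 - 2 = 3$.
\end{proof}

\subsection{Separating forms on a line}

To use Lemma~\ref{lemma-Gale} integrally, we need enough lines which impose two independent conditions modulo a given prime.

\begin{lemma}
\label{lemma-separate}
Let $U_1, \dots, U_n$ be $2$-dimensional vector spaces over an arbitrary field $F$.
Let $f$ and $h$ be linearly independent multilinear forms on $U_1 \times \cdots \times U_n$.
Then there are an index $i$ and vectors $c_j \in U_j$, for $j \neq i$, such that the two linear forms on $U_i$
obtained by substituting the $c_j$ into $f$ and $h$ are linearly independent.
\end{lemma}

\begin{proof}
Choose coordinates $x_j, y_j$ on $U_j$, and view $f$ and $h$ as polynomials.
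For a given $i$, write
\begin{equation*}
f = \alpha x_i + \beta y_i, \qquad h = \gamma x_i + \delta y_i, \qquad D_i = \alpha\delta - \beta\gamma,
\end{equation*}
where $\alpha, \beta, \gamma, \delta$ are multilinear in the remaining arguments.
The polynomial $D_i$ is homogeneous of degree $2$ in each pair $(x_j, y_j)$ with $j \neq i$.

If the lemma fails, every $D_i$ vanishes at all $F$-points.
Over any field, a binary quadratic form which vanishes at $(1,0)$, $(0,1)$, and $(1,1)$ is zero.
Applying this to one pair of variables at a time shows that $D_i$ is the zero polynomial.
Consequently $\gamma f = \alpha h$ and $\delta f = \beta h$.
As $\gamma$ and $\delta$ are not both zero, the rational function $f/h$ does not involve $x_i$ or $y_i$.
This holds for all $i$, so $f/h$ is constant, contrary to the hypothesis.
\end{proof}

\subsection{Generation by determinants}

\begin{proposition}
\label{proposition-non-CM}
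If $n \leq 6$, then $M$ is generated by its determinantal elements.
Consequently, $M \subset \Ab^k(X)$.
\end{proposition}

\begin{proof}
The second claim follows from the first by Proposition~\ref{proposition-determinantal}.
For $n \leq 4$ we have $\dim(M \otimes \bQ) = k$, so every element is determinantal by Lemma~\ref{lemma-injective}.

Let $n = 6$.
A proper subgroup of $M$ lies in the kernel of a nonzero linear form
$\lambda \colon M/\ell \to \bF_\ell$ for some prime $\ell$.
It therefore suffices to find, for each such $\lambda$, a determinantal element of $M$ on which $\lambda$ is nonzero.

The kernel of $\lambda$ is a $4$-dimensional space of multilinear forms on $\prod_i L_i/\ell$.
Apply Lemma~\ref{lemma-separate} to two independent elements of it.
After relabeling the factors, we obtain vectors $\bar{c}_j \in L_j/\ell$, for $2 \leq j \leq 6$, such that the map
\begin{equation*}
\bar{\rho} \colon M/\ell \to \Hom(L_1, \bF_\ell), \qquad f \mapsto f(-, \bar{c}_2, \dots, \bar{c}_6),
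\end{equation*}
is already surjective on $\ker(\lambda)$.
Thus $M/\ell = \ker(\lambda) + \ker(\bar{\rho})$, and $\lambda$ does not vanish identically on $\ker(\bar{\rho})$.

Every coset of $\ell L_j$ is Zariski dense in $V$, so we may lift the $\bar{c}_j$ to pairwise linearly
independent vectors $c_j \in L_j$.
They define a lift
\begin{equation*}
\rho \colon M \to \Hom(L_1, \bZ), \qquad f \mapsto f(-, c_2, \dots, c_6),
\end{equation*}
of $\bar{\rho}$.
By Nakayama's lemma, $\rho \otimes \bZ_{(\ell)}$ is surjective, and hence split.
It follows that $\ker(\rho) \to \ker(\bar{\rho})$ is surjective.
So there exists $f \in \ker(\rho)$ with $\lambda(f) \neq 0$.
Since $\rho \otimes \bQ$ is surjective, Lemma~\ref{lemma-Gale} shows that $f$ is determinantal.
\end{proof}

\begin{remark}
\label{remark-eight}
Proposition~\ref{proposition-determinantal} and Lemma~\ref{lemma-separate} hold for all $n$,
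but Lemma~\ref{lemma-Gale} does not.
For $n = 8$ the invariant forms make up a space of dimension $14$, and those vanishing on a given line
form a subspace of dimension at least $12$.
On the other hand, $f_a$ is unchanged by the action of $\SL_4$ on $a$, and by rescalings of the $a_i$ with product $1$,
so determinantal forms depend on at most $32 - 15 - 7 = 10$ parameters.
We do not know whether they still generate $M$ for every choice of the lattices $L_i$.
\end{remark}

\section{Curves with complex multiplication}
\label{section-CM}

In this section we show that divisors suffice in all degrees when the curves have complex multiplication.
We then deduce Theorem~\ref{theorem-main}.

\subsection{Generation by divisors}

\begin{proposition}
\label{proposition-CM}
In the setting of \S\ref{section-determinantal}, assume that $E$ has complex multiplication.
Then $M$ is generated by products of elements of the groups $M(\{i,j\})$.
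Consequently, $M \subset \Ab^k(X)$.
\end{proposition}

\begin{proof}
Poincar\'{e} duality identifies $M(\{i,j\})$ with $\Hom(E_i, E_j)$.
Up to sign, the class attached to a homomorphism is a K\"{u}nneth component of the class of its graph.
So the second claim follows from the first by Lemma~\ref{lemma-Ab}.
For the first, it is enough to show that the products span $M/\ell$ for every prime $\ell$.

Identify $V$ with the field of complex multiplication $K$, and let $\bZ[\omega]$ be its ring of integers.
The Hodge group is the norm one torus, which acts on $V \otimes \bC$ with weights $1$ and $-1$.
Hence $M$ has rank $\binom{2k}{k}$.

Each $L_i$ is an invertible fractional ideal of an order of $K$ \cite[\S7]{cox}.
It becomes principal after tensoring with $\bZ_{(\ell)}$, as the order then becomes semilocal.
Multiplication by an element of $K^\times$ is an automorphism of the Hodge structure $V$.
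We may therefore choose the identifications $\rH_1(E_i, \bQ) \cong V$, and the order of the factors, so that
\begin{equation*}
L_i \otimes \bZ_{(\ell)} = \bZ_{(\ell)} + \bZ_{(\ell)} \, \ell^{e_i} \omega ,
\qquad e_1 \geq \cdots \geq e_n \geq 0 .
\end{equation*}
Write $v_i = x_i + \ell^{e_i} y_i \omega$, and let $\tau$ and $\nu$ be the trace and norm of $\omega$.
For $i < j$ we have $v_i \bar{v}_j = s_{ij} - \ell^{e_j} d_{ij} \, \omega$, where
\begin{align*}
s_{ij} & = x_i x_j + \tau \ell^{e_j} x_i y_j + \nu \ell^{e_i + e_j} y_i y_j , \\
d_{ij} & = x_i y_j - \ell^{e_i - e_j} y_i x_j .
\end{align*}
Since $v_i \bar{v}_j$ is invariant under the norm one torus,
both $s_{ij}$ and $d_{ij}$ lie in $M(\{i,j\}) \otimes \bZ_{(\ell)}$.

Give $x_i$ weight $0$ and $y_i$ weight $n + 1 - i$.
Then $s_{ij}$ has $x_i x_j$ as its unique term of lowest weight, and $d_{ij}$ has $x_i y_j$.
Call $S \subset \{1, \dots, n\}$ a \emph{ballot set} if $|S \cap \{1, \dots, m\}| \leq m/2$ for all $m$.
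By the reflection principle, there are $\binom{2k}{k}$ ballot sets.

Given a ballot set $S$, go through its elements in increasing order, pairing each $j \in S$ with
an unused index $i < j$ outside $S$.
Pair up the remaining indices arbitrarily.
Let $f_S$ be the product of the $d_{ij}$ over the pairs of the first kind and the $s_{ij}$ over the pairs of the second kind.
Then $f_S \in M \otimes \bZ_{(\ell)}$ has a unique term of lowest weight, namely
\begin{equation*}
\prod_{i \notin S} x_i \prod_{i \in S} y_i ,
\end{equation*}
with coefficient $1$.
These monomials are distinct, so the $f_S$ are linearly independent modulo $\ell$.
Their number is the rank of $M$, so they span $M/\ell$.
\end{proof}

\subsection{General products}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
By~\eqref{equation-Kunneth} and Lemma~\ref{lemma-Ab}, it suffices to show that $M(I) \subset \Ab(X)$
for each pair $(I,J)$ occurring in~\eqref{equation-Kunneth}.
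By Lemma~\ref{lemma-isogeny-classes}, it suffices in turn to show that $M(I_a) \subset \Ab(X)$ for each part $I_a$
of the partition of $I$ into isogeny classes.
We may assume that $|I_a|$ is even.

If the curves indexed by $I_a$ have complex multiplication, we apply Proposition~\ref{proposition-CM}
and pull back to $X$.
Otherwise we apply Proposition~\ref{proposition-non-CM}, for which we need $|I_a| \leq 6$.
Under assumption~\eqref{main-isogeny} this is clear.
Under assumption~\eqref{main-degree}, the relations $|I| + 2|J| = 2k$ and $|I| + |J| \leq g$ give
$|I| \leq 2 \min\{k, g-k\} \leq 6$.
\end{proof}

\section{Indecomposable Hodge classes}
\label{section-examples}

We end with explicit examples in which products of classes of lower degree do not suffice.

\begin{proof}[Proof of Proposition~\ref{proposition-indecomposable}]
Fix a prime $\ell \geq 7$ and a basis of $V = \rH_1(E, \bQ)$.
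For $1 \leq i \leq 2k$, let $L_i \subset V = \bQ^2$ be the lattice with basis $(1, i)$, $(0, \ell)$,
and let $E_i = (V \otimes \bR)/L_i$.
Put $X = E_1 \times \cdots \times E_{2k}$.

A multilinear form is determined by its values at $v_i = (1, z_i)$, so we view it as a polynomial in the $z_i$.
Substitute $z_i = i + \ell y_i$.
The coefficients of the resulting polynomial in the $y_i$ are the values of the form on the chosen bases of the $L_i$.
In this way $M(I)/\ell$ becomes a space of polynomials over $\bF_\ell$ in the variables $y_i$, $i \in I$.
We examine their degrees.

If $I = \{i, j\}$, then $M(I) \otimes \bQ$ is spanned by $z_i - z_j$, which reduces to the nonzero constant $i - j$.
So $M(I)/\ell$ consists of the constants.

If $I = \{i, j, r, s\}$, consider the invariant forms
\begin{equation*}
f = \frac{(z_i - z_j)(z_r - z_s)}{(i-j)(r-s)}, \qquad
f' = \frac{(z_i - z_r)(z_j - z_s)}{(i-r)(j-s)}, \qquad
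h = \frac{f - f'}{\ell}.
\end{equation*}
Both $f$ and $f'$ have constant term $1$, and their terms of degree $m$ have coefficients in $\ell^m \bZ_{(\ell)}$.
Hence $h$ has coefficients in $\bZ_{(\ell)}$, and its reduction is homogeneous linear.
This reduction is nonzero, as the coefficient of $y_i$ is $(i-j)^{-1} - (i-r)^{-1}$.
Since $M(I)$ has rank $2$, the reductions of $f$ and $h$ form a basis of $M(I)/\ell$.
So this space contains a polynomial of degree $1$, and none of higher degree.

If $I = \{1, \dots, 6\}$, let $c$ be the point $z = (1, \dots, 6)$.
As $M(I)$ has rank $5$, it has a primitive element $f$ such that $f$ and its partial derivatives with respect to
$z_4, z_5, z_6$ vanish at $c$.
By invariance, $f$ vanishes on the $\PGL_2$-orbit of $c$, whose tangent space at $c$ projects isomorphically
onto the first three coordinates.
Hence all first derivatives of $f$ vanish at $c$.
The reduction of $f$ is thus a nonzero polynomial with no terms of degree less than $2$.

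Now take a cup product of two integral Hodge classes on $X$ of positive degrees adding up to $2k$.
Its component in $M(\{1, \dots, 2k\})$ is a sum of products of elements of $M(I)$ and $M(I')$,
where $I \sqcup I' = \{1, \dots, 2k\}$ is a partition into two nonempty sets of even size.
By the above, its reduction has degree at most $k-2$.
But $M(\{1, \dots, 2k\})/\ell$ contains a polynomial of degree at least $k-1$.
So such products do not generate $\rH^{k,k}(X, \bZ)$.
\end{proof}

\end{document}
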